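\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\mathfrak z}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Arithmetic liftings with characters and Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider products of Jacobi theta-series and quintuple products in independent variables with a power of the Dedekind eta-function, and we determine exactly when their arithmetic lifting is a Borcherds product. For each order $Q\mid 12$ of the character there is one maximal identity, of weight one. For $Q=1$ it is the theorem of Wang and Williams which implies the theta block conjecture. For $Q=2,3,4,6$ we get new identities in $6,3,3,3$ abelian variables. They give infinite series of paramodular cusp forms, both sums and products, whose first Fourier--Jacobi coefficient has a theta denominator. For the quadratic character we also decide the question for all theta quotients of $q$-order $1/2$ with one theta-series in the denominator.
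\end{abstract}
\maketitle

\section{Introduction}

In \cite{GN} Gritsenko and Nikulin constructed modular forms for the paramodular groups $\Gamma_t$ in two ways. The \emph{arithmetic lifting} \cite[Theorem 1.12]{GN} starts from a Jacobi form $\phi$ with $SL_2(\Z)$-character $v_\eta^{24/Q}$, where $Q$ divides $12$. It is a sum of Hecke transforms of $\phi$,
\begin{equation}\label{lift}
\Lift(\phi)=\sum_{M>0,\ M\equiv 1\bmod Q}\phi_M\,s^{M/Q}.
\end{equation}
The \emph{exponential lifting} \cite[Theorem 2.1]{GN} starts from a Jacobi form of weight $0$ and is a Borcherds product. When the two coincide, one gets a three-dimensional analogue of Euler's identity for $\eta$. The forms $\Delta_1,\Delta_2,\Delta_5,D_1,D_2,D_6$ of \cite{GN} are examples.

In all these examples $\phi$ is built from $\eta$, the Jacobi theta-series and the quintuple product:
\[
\vt(z)=\sum_{n\in\Z}\Bigl(\frac{-4}n\Bigr)q^{n^2/8}r^{n/2},\qquad
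\vt_{3/2}(z)=\sum_{n\in\Z}\Bigl(\frac{12}n\Bigr)q^{n^2/24}r^{n/2}=\eta\,\frac{\vt(2z)}{\vt(z)} .
\]
Here $e(x)=\exp(2\pi ix)$, $q=e(\tau)$, $r=e(z)$, and the argument $\tau$ is omitted. The general product of this kind with $q$-order $1/Q$ is
\begin{equation}\label{Theta}
\Theta_{Q,a,b}=\eta^{c}\prod_{i=1}^a\vt(z_i)\prod_{j=1}^b\vt_{3/2}(w_j),\qquad c=\frac{24}Q-3a-b .
\end{equation}
Its weight is $k=12/Q-a$, which we always assume to be positive. In Theorem \ref{main} we prove that \emph{the arithmetic lifting of $\Theta_{Q,a,b}$ is a Borcherds product if and only if $b\le b_Q$}, where
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
Q&1&2&3&4&6&12\\ \hline
b_Q&0&1&0&1&2&1\\
\text{maximal form}&\eta^{-9}\vt^{11}&\eta^{-4}\vt^5\vt_{3/2}&\eta^{-1}\vt^3&\eta^{-1}\vt^2\vt_{3/2}&\eta^{-1}\vt\,\vt_{3/2}^2&\eta\,\vt_{3/2}
\end{array}
\end{equation}
In the last row each theta-series has its own variable. Every identity of \cite{GN} between \eqref{lift} and an exponential lifting is a specialization of one of these six.

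A typical new case is
\[
\phi=\eta^2\,\vt(\alpha_1z)\vt(\alpha_2z)\vt(\alpha_3z)\,\vt_{3/2}(\beta z)
\]
with arbitrary positive integers $\alpha_i,\beta$. Its lifting is a cusp form of weight $3$ and level $\alpha_1^2+\alpha_2^2+\alpha_3^2+3\beta^2$ with a character of order $2$, and it is an infinite product. For the trivial character, Gritsenko and Wang conjectured that theta denominators never occur in such identities (see \cite[Conjecture 4.10]{GW}).

The closest earlier result is the identity in the column $Q=1$. It is due to Wang and Williams \cite[Theorem 1.3]{WW}, and it implies the theta block conjecture of Gritsenko, Poor and Yuen \cite{GPY}. For $Q>1$ several holomorphic cases were known. Gritsenko \cite{G1} treated $\Theta_{2,a,0}$ with $a\le4$ (see also \cite{CG}). The Borcherds products of singular weight with leading coefficients $\vt(z_1)\vt(z_2)$ and $\eta^{-1}\vt(z_1)\vt(z_2)\vt(z_1+z_2)$ are also known (see \cite{GSZ}, \cite{SWW}). Sun, Wang and Williams \cite{SWW} recently found three further products of singular weight, with theta denominators. The leading coefficients of two of them are $\Theta_{6,1,1}$ and a specialization of $\Theta_{2,4,1}$. The identity in the column $Q=12$ is stated without proof in \cite[(4.5)]{GN}. To our knowledge, the maximal identities for $Q=2,3,4,6$ and the determination of the numbers $b_Q$ are new.

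From \cite{WW} we take the idea of passing to a meromorphic form of weight one. Our proof, however, does not locate the zeros of the arithmetic lifting. In \S2 we show that the Borcherds product has only simple poles, with constant residues. In \S3 this allows us to turn the first Fourier--Jacobi coefficient where the two liftings differ into a Jacobi form of singular weight, which must vanish. In \S4 we prove that the table cannot be enlarged.

The complete problem is to list all Jacobi forms in one variable whose arithmetic lifting is a product. We do not solve it. For $b>b_Q$, Theorem \ref{main} only confines the parameters $\alpha_i,\beta_j$ of an identity to finitely many hyperplanes, and the liftings $\Lift_\mu$ of \cite{GN} with $\mu\ne1$ are not considered. For $Q=2$, Theorem \ref{one} gives the answer for all values of the parameters when $b=2$, and also for all theta quotients of $q$-order $1/2$ with a single theta-series in the denominator.

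\section{The two liftings}

In this section we state the main theorem and reduce it to finitely many cases.

\subsection{Hecke operators}
We put $\z=(z_1,\dots,z_a,w_1,\dots,w_b)$, $\ell=(\mu_1,\dots,\mu_a;\nu_1,\dots,\nu_b)$, $\zeta^\ell=e(\ell\cdot\z)$ and $s=e(\omega)$. In level $t$ our $\omega$ is $t$ times the variable $\omega$ of \cite{GN}. Let $\varepsilon(d)=\bigl(\frac{-4}d\bigr)$ if $4\mid Q$, and $\varepsilon(d)=1$ otherwise. For $\phi$ of weight $k$, $\psi$ of weight $0$ and $M\equiv1\bmod Q$ we set
\[
\phi_M=\frac1M\sum_{\substack{dd'=M\\ j\bmod d'}}\varepsilon(d)d^k\,\phi\Bigl(\frac{d\tau+jQ}{d'},d\z\Bigr),\qquad
\psi|V_m=\frac1m\sum_{\substack{dd'=m\\ j\bmod d'}}\psi\Bigl(\frac{d\tau+j}{d'},d\z\Bigr).
\]
If $\phi=\sum\gamma(N,\ell)q^{N/Q}\zeta^\ell$, with $N>0$ and $N\equiv1\bmod Q$, then
\begin{equation}\label{fourier}
\Lift(\phi)=\sum_{\substack{N,M>0\\ N\equiv M\equiv1\bmod Q}}\ \sum_\ell\ \sum_{d\mid(N,M)}\varepsilon(d)d^{k-1}\gamma\Bigl(\frac{NM}{d^2},\frac\ell d\Bigr)q^{N/Q}\zeta^\ell s^{M/Q}.
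\end{equation}
An exponential lifting is determined by its first two Fourier--Jacobi coefficients. So the only possible identity between the two liftings is
\begin{equation}\tag{E}\label{E}
\Lift(\phi)=\phi\,s^{1/Q}\exp\Bigl(-\sum_{m\ge1}(\psi|V_m)\,s^m\Bigr),\qquad \psi=-\frac{\phi_{Q+1}}\phi .
\end{equation}
We read it as an identity of formal series in $s$ with meromorphic coefficients.

\begin{theorem}\label{main}
Let $Q\mid12$, $0\le a<12/Q$ and $b\ge0$. The form $\Theta_{Q,a,b}$ satisfies \eqref{E} if and only if $b\le b_Q$, where $b_Q$ is given in \eqref{table}.

In particular, let $b\le b_Q$, let $\alpha_i,\beta_j$ be positive integers such that $t=\frac Q2(\sum\alpha_i^2+3\sum\beta_j^2)$ is a positive integer, and let
\begin{equation}\label{phi}
\phi=\eta^c\prod_{i=1}^a\vt(\alpha_iz)\prod_{j=1}^b\vt_{3/2}(\beta_jz).
\end{equation}
Then $\psi=-\phi_{Q+1}/\phi$ is a weak Jacobi form of weight $0$ and index $t$ with integral Fourier coefficients, and $\Lift(\phi)$ is the exponential lifting of $\psi$ to $\Gamma_t^+$.
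\end{theorem}

The proof occupies the rest of this section and \S\S2--4.

\begin{lemma}\label{spec}
The identity \eqref{E} is preserved by linear substitutions in $\z$ which do not make $\phi$ identically zero or infinite. If it holds for $\Theta_{Q,a,b}$, then it holds for $\Theta_{Q,a',b'}$ with $a'\le a$ and $b'\le b$.
\end{lemma}
\begin{proof}
The identity involves only the quotients $\phi_M/\phi$, and the Hecke operators commute with linear substitutions. Since $\vt_{3/2}(0)=2\eta$, the substitution $w_b=0$ lowers $b$. If $\phi$ contains the factor $\vt(z_a)$, put $\phi'=\partial\phi/\partial z_a|_{z_a=0}$. This form has weight $k+1$, and $(\phi_M/\phi)|_{z_a=0}=\phi'_M/\phi'$. Since $\vt'(0)=2\pi i\eta^3$, this lowers $a$.
\end{proof}

Thus we have to prove \eqref{E} for the six maximal forms and disprove it for $\Theta_{Q,0,b_Q+1}$. For $\Theta_{1,11,0}$ the identity \eqref{E} is \cite[Theorem 1.3]{WW}.

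\subsection{The Borcherds product}
Suppose that $Q$ is even or $b=0$, and write $\Theta=\Theta_{Q,a,b}$. We put
\[
(\z,\z)=\sum z_i^2+3\sum w_j^2,\qquad |\ell|^2=\sum\mu_i^2+\tfrac13\sum\nu_j^2 .
\]
Let $L=\Z^{a+b}$ with this form if $Q$ is even, and let $L$ be its even sublattice $D_a$ if $Q$ is odd. Then $K=L(Q)$ is an even lattice. The function $\Theta_M$ is a weak Jacobi form of weight $k$ and index $L(M)$, with the same character as $\Theta$ (see \cite[Lemma 1.7]{GN} and \cite{CG}).

\begin{lemma}\label{psi}
The quotients $\Theta_M/\Theta$ are holomorphic. The function $\psi=-\Theta_{Q+1}/\Theta=\sum f(n,\ell)q^n\zeta^\ell$ is a weak Jacobi form of weight $0$ and index $K$ with integral coefficients. Its $q^0$-term is
\[
\psi^{(0)}=2k+\sum_{i,\pm}e(\pm z_i)+\sum_{j,\pm}\bigl(e(\pm2w_j)-e(\pm w_j)\bigr).
\]
\end{lemma}
\begin{proof}
The zeros of $\Theta$ are simple. They occur where some $z_i$ is zero, or some $w_j$ has order $2$, on $\mathbb C/(\Z\tau+\Z)$. Each summand of $\Theta_M$ is a pull-back of $\Theta$ by an isogeny of degree $M$, and $M$ is odd if $b>0$. Hence each summand vanishes on these zeros. By the triple product formula,
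\[
\Theta=q^{1/Q}P\cdot\bigl(1-\psi^{(0)}q+\dots\bigr),\qquad
P=\prod_i\bigl(e(\tfrac{z_i}2)-e(-\tfrac{z_i}2)\bigr)\prod_j\bigl(e(\tfrac{w_j}2)+e(-\tfrac{w_j}2)\bigr).
\]
By \eqref{fourier} the first coefficient of $\Theta_{Q+1}$ is the second coefficient of $\Theta$. This gives the $q^0$-term. Integrality follows because $P$ is a product of monic binomials.
\end{proof}

Lemmas \ref{spec} and \ref{psi} show that the second part of Theorem \ref{main} follows from the first.

Let $U$ be the hyperbolic plane, $S=U\oplus K$ and $\Lambda=U\oplus S$. A vector $\lambda=(n,\ell,m)\in S^*\otimes\mathbb Q$ is the linear form $\lambda(Z)=n\tau+\ell\cdot\z+m\omega$ on the tube domain of points $Z=(\tau,\z,\omega)$. We denote by $\langle\ ,\ \rangle$ the bilinear form of $\Lambda^*$ multiplied by $3Q$, and put $\Delta(v)=\langle v,v\rangle$. Thus
\[
\Delta(n,\ell,m)=3\sum\mu_i^2+\sum\nu_j^2-6Qnm ,
\]
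and $\langle v,v'\rangle$ modulo $3Q$ depends only on the classes of $v,v'$ in $\Lambda^*/\Lambda=K^*/K$. The coefficient $f(n,\ell)$ depends only on $\Delta=\Delta(n,\ell,1)$ and on the class of $\ell$. So $f(v)$ is defined for every $v\in\Lambda^*$. The coefficient is called \emph{singular} if $\Delta>0$.

We use the theorem of Borcherds \cite[Theorem 13.3]{B} in the form of \cite[Theorem 2.1]{GN} and \cite[Theorem 4.2]{G2}. The right hand side of \eqref{E} equals
\begin{equation}\label{prod}
B=(qs)^{1/Q}P\prod_{\substack{n,m\ge0\\ (n,m)\ne(0,0)}}\ \prod_\ell\bigl(1-q^n\zeta^\ell s^m\bigr)^{f(nm,\ell)} .
\end{equation}
Its expansion in $s$ converges for large $\operatorname{Im}\omega$. It continues to a meromorphic modular form of weight $k$, with a character of finite order, for the discriminant kernel of $O^+(\Lambda)$. Its divisor is
\begin{equation}\label{div}
\operatorname{div}B=\sum_{\pm v\in\Lambda^*,\ \Delta(v)>0}f(v)\,v^\perp .
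\end{equation}
Both \eqref{fourier} and \eqref{prod} are symmetric in $q$ and $s$.

\section{Divisors of the products}

In this section we compute the singular coefficients of $\psi$ and describe the poles of $B$.

\subsection{A formula for even $Q$}
If $Q$ is even, then $p=Q+1$ is a prime. The class of $\ell$ is $(\mu_i\bmod Q;\ \nu_j\bmod3Q)$, and $\psi$ is even in each variable. So it suffices to consider \emph{reduced} $\ell$, that is, $0\le\mu_i\le Q/2$ and $0\le\nu_j\le3Q/2$. Dividing $\vt$ and $\vt_{3/2}$ by their leading terms, we get
\[
\theta(q,r)=\sum_{j\ge0}(-1)^jq^{j(j+1)/2}\sum_{|\mu|\le j}r^\mu,\qquad
\theta^*(q,r)=\sum_{\substack{n>0\\(n,6)=1}}\Bigl(\frac{-3}n\Bigr)q^{(n^2-1)/24}\sum_{|\nu|<n/2}(-r)^\nu .
\]
The coefficient of $q^j$ has degree at most $j$ in $r^{\pm1}$ for $\theta$ and $1/\theta$, and at most $2j$ for $\theta^*$ and $1/\theta^*$. We define power series in $x$ by
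\[
E=\prod_{p\nmid n}(1-x^n),\qquad \frac{\theta(x,r)}{\theta(x^p,r)}=\sum_\mu A_\mu r^\mu,\qquad \frac{\theta^*(x,r)}{\theta^*(x^p,r)}=\sum_\nu C_\nu r^\nu .
\]

\begin{lemma}\label{ff}
For reduced $\ell$ we have $f(n,\ell)=-f'(n,\ell)-f''(n,\ell)$, where $f'$ and $f''$ have the following properties.

\textup{1.} $f'(n,\ell)$ is the coefficient of $x^{pn+1}$ in $E^c\prod_iA_{\mu_i}\prod_jC_{\nu_j}$.

\textup{2.} If $f''(n,\ell)\ne0$, then $n\ge1$ and $\Delta\le-cQ^2/4-2Q(n-1)$.

\textup{3.} $f''(1,\ell)=p^{k-1}\prod_j(-1)^{Q/2-\nu_j}$ if all $\nu_j\le Q/2$, and $f''(1,\ell)=0$ otherwise.
\end{lemma}
\begin{proof}
We have $\Theta_p=\sum\gamma(pN,\ell)q^{N/Q}\zeta^\ell+p^{k-1}\Theta(p\tau,p\z)$. Let $f'$ and $f''$ be the coefficients of the two summands divided by $\Theta$. The first quotient consists of the integral powers of $q=x^p$ in
\[
\frac{\Theta(\tau/p,\z)}{\Theta(\tau,\z)}=x^{-1}E^c\sum_\ell\prod_iA_{\mu_i}\prod_jC_{\nu_j}\,\zeta^\ell .
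\]
The second one begins with $p^{k-1}qP(p\z)/P(\z)$, which gives 3. By the degree bounds, its terms satisfy $\sum_j\max(0,\nu_j-Q/2)\le2(n-1)$. For reduced $\ell$ we have $\nu_j^2\le Q^2/4+2Q\max(0,\nu_j-Q/2)$. Hence $\Delta\le(3a+b)Q^2/4+4Q(n-1)-6Qn$, which is 2.
\end{proof}

The coefficient of $r^\mu$ in $\theta(x,r)$ has order $T_\mu=\mu(\mu+1)/2$. That of $r^\nu$ in $\theta^*(x,r)$ has order $T^*_\nu=(n^2-1)/24$, where $n$ is the least integer prime to $6$ with $n>2\nu$. We put $T_\mu=T^*_\nu=0$ for negative indices. By the degree bounds, $A_\mu$ and $C_\nu$ differ from these coefficients by terms of order at least
\[
\min_{j\ge1}\,(pj+T_{\mu-j})\qquad\text{and}\qquad\min_{j\ge1}\,(pj+T^*_{\nu-2j})
\]
respectively. Therefore, whenever the index is reduced,
\begin{equation}\label{AC}
\begin{gathered}
A_0=1-x+O(x^3),\quad A_1=-x+O(x^3),\quad A_2=x^3+O(x^4),\quad A_3=-x^6+O(x^7),\\
C_0=1+O(x),\quad C_1=x+O(x^2),\quad C_2=-x+x^2+O(x^3),\quad C_3=-x^2+O(x^4),\\
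C_4=O(x^5),\quad C_5=x^5+O(x^7),\quad C_6=x^7+O(x^8);\\
p=7:\quad C_7=O(x^{12}),\quad C_8=-x^{12}+x^{14}+O(x^{15}),\quad C_9=-x^{15}+O(x^{19});\\
p=13:\quad C_{17}=x^{51}+O(x^{53}).
\end{gathered}
\end{equation}
The only displayed term which comes from a denominator is $x^{14}$ in $C_8$. It arises from the term $qr^2$ of $1/\theta^*$.

\subsection{The four forms of weight one}
Until the end of \S3.2 we assume that
\[
(Q,a,b)=(2,5,1),\quad(3,3,0),\quad(4,2,1)\quad\text{or}\quad(6,1,2).
\]
Then $k=1$, and $c=2-(a+b)$ equals $-4,-1,-1,-1$ respectively. We put
\[
\rho=\Bigl(\frac1Q,\bigl(\tfrac12,\dots,\tfrac12\bigr),\frac1Q\Bigr),\qquad \Delta_0=\Delta(Q\rho)=-\frac{cQ^2}4=4,\ \tfrac94,\ 4,\ 9 .
\]
We call $v\in\Lambda^*$ \emph{polar} if $\Delta(v)=\Delta_0$ and the class of $v$ is $(\pm Q/2,\dots,\pm Q/2)$.

\begin{lemma}\label{sing}
Polar vectors have $f(v)=-1$. Up to signs and permutations of the $\mu_i$ and of the $\nu_j$, all other non-zero singular coefficients are as follows. The symbol $1^j$ means that exactly $j$ of the five $\mu_i$ are $1$, and each $\circ$ stands for $0$ or $6$.
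\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|r|l}
Q&\Delta&f&\ \ell\\ \hline
2&1&-1&(1^0;1),\ (1^3;2),\ (1^4;1)^\dagger\\
&3&1&(1^1;0),\ (1^2;3),\ (1^5;0)^\dagger\\
&4&1&(1^0;2)\\ \hline
3&9/4&1&(\frac52,\frac12,\frac12)\\
&3&1&(1,0,0)\\ \hline
4&1&-1&(0,0;1),\ (2,2;5)\\
&1&1&(0,0;5),\ (2,2;1)^\dagger\\
&3&1&(0,1;0),\ (1,2;6)\\
&4&1&(0,0;2),\ (0,1;5)\\ \hline
6&1&-1&(0;\circ,1),\ (1;3,5),\ (1;5,9),\ (2;\circ,5),\ (3;1,9),\ (3;1,3)^\dagger\\
&3&1&(1;\circ,\circ)\\
&4&1&(0;\circ,2),\ (1;3,8),\ (1;8,9),\ (2;\circ,8),\ (3;2,9),\ (3;2,3)^\dagger\\
&9&1&(0;\circ,9),\ (3;9,9)
\end{array}
\]
\end{lemma}
\begin{proof}
Let $Q$ be even. Since $\Delta_0\le2Q$, Lemma \ref{ff} shows that $f''$ contributes only for $n=1$. It gives the polar vectors and the entries marked $\dagger$.

By \eqref{AC}, $f'(n,\ell)\ne0$ requires $h=pn+1-\sum T_{\mu_i}-\sum T^*_{\nu_j}\ge0$. We have
\begin{equation}\label{enum}
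p\Delta=6Q(1-h)+\sum g(\mu_i)+\sum g^*(\nu_j),
\end{equation}
where $g(\mu)=3p\mu^2-6QT_\mu$ and $g^*(\nu)=p\nu^2-6QT^*_\nu$ take the values
\[
\begin{array}{c|l|l}
Q&g(0),g(1),\dots&g^*(0),g^*(1),\dots\\ \hline
2&0,-3&0,-9,0,3\\
4&0,-9,-12&0,-19,-4,-3,-40,5,12\\
6&0,-15,-24,-27&0,-29,-8,-9,-68,-5,0,-89,16,27
\end{array}
\]
We list the pairs $(h,\ell)$ for which \eqref{enum} is positive and $h+\sum T_{\mu_i}+\sum T^*_{\nu_j}\equiv1\bmod p$. There are five with $h>0$. With $h=1$ we have $(0,0;5)$ for $Q=4$, and $(0;3,8)$, $(1;5,9)$, $(1;8,9)$ for $Q=6$. With $h=2$ we have $(0;8,9)$ for $Q=6$. From \eqref{AC} and $E^{-1}=1+x+2x^2+\dots$ we get $f'=-1,0,1,-1,0$ in this order. The pairs with $h=0$ are exactly the remaining unmarked entries. For them $f'$ is the product of the leading signs in \eqref{AC}.

Let $Q=3$. Each class of $D_3^*/3D_3$ has a representative with $|\mu_i|+|\mu_j|\le3$ for $i\ne j$. Then $\sum\mu_i^2\le9$, so singular coefficients have $n\le1$. The case $n=0$ is given by Lemma \ref{psi}. For $n=1$ the only candidates are $(3,0,0)$, $(\frac52,\frac12,\frac12)$ and $(\frac32,\frac32,\frac32)$. Write $r_i=e(z_i)$ and $\Theta=q^{1/3}P\sum R_jq^j$. Then $R_1=-2-\sum(r_i+r_i^{-1})$, and $R_5$ has degree at most $2$ in each $r_i$. By \eqref{fourier}, the coefficient of $q$ in $\Theta_4/\Theta$ is
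\[
R_5-R_1^2+\prod_i\bigl(r_i^{1/2}+r_i^{-1/2}\bigr)\Bigl(\prod_i(r_i+r_i^{-1})-2-\sum_i(r_i^2+r_i^{-2})\Bigr).
\]
So $f=0,1,-1$ for the three candidates.
\end{proof}

\begin{proposition}\label{poles}
Polar vectors are primitive in $\Lambda^*$. The poles of $B$ are simple and lie on the divisors $v^\perp$ with $v$ polar. For polar $v\in S^*$, the restriction of $v(Z)B(Z)$ to $v(Z)=0$ is constant.
\end{proposition}
\begin{proof}
For $Q=3$ we have $\Delta(\Lambda^*)\subset\frac34\Z$, so polar vectors are primitive. For even $Q$, an imprimitive polar vector would be $2u$ (if $Q=2,4$) or $3u$ (if $Q=6$) with $\Delta(u)=1$. For $Q=2$ the polar class is not divisible by $2$. For $Q=4$ we would have $\Delta(u)\equiv7\bmod8$, and for $Q=6$ we would have $\Delta(u)\equiv2\bmod3$. So this does not happen.

Let $u$ be a non-polar vector with $\Delta(u)>0$ and $f(u)<0$. By Lemma \ref{sing}, $\Delta(u)=1$, $f(u)=-1$, and the class of $2u$ is one of $(1^0;2)$, $(0,0;2)$, $(0;\circ,2)$, $(2;\circ,8)$. Thus $f(2u)=1$, and \eqref{div} gives the second assertion.

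The restriction in the last assertion is a meromorphic modular form of weight $0$, with a character of finite order, on the domain $v^\perp$ of dimension $a+b+1\ge4$. By the Koecher principle it suffices to show that it is holomorphic. A pole could only lie on $v^\perp\cap v'^\perp$ with $v'\ne\pm v$ polar. This set is empty unless $|\langle v,v'\rangle|<\Delta_0$. The classes of $v$ and $v'$ give $\langle v,v'\rangle\equiv\pm\Delta_0\bmod3Q$, so it is empty for $Q=3,4,6$.

For $Q=2$ we choose the sign of $v'$ so that $v\equiv v'\bmod\Lambda$. Then $\langle v,v'\rangle=-2$. A third polar vector of this class in the plane of $v,v'$ would be $-v-v'$, which has the wrong class. Thus only two poles of $B$ contain $v^\perp\cap v'^\perp$, and it remains to find a zero of $B$ containing this set. We have $f(v+v')=1$. If $(v+v')/2\notin\Lambda^*$, then $B$ vanishes on $(v+v')^\perp$. Otherwise $u=(v-v')/2$ lies in $\Lambda^*$ and $\Delta(u)=3$. The table contains every class with $\Delta\equiv3\bmod12$, so $B$ vanishes on $u^\perp$.
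\end{proof}

\section{Infinite product expansion}

In this section we prove \eqref{E} for the maximal forms with $Q>1$.

\subsection{The Koecher argument with poles}
Both $\Lift(\Theta)$ and $B$ are formal series $\sum\mathsf a(\lambda)e(\lambda(Z))$ over $\lambda=(n,\ell,m)\in\rho+S^*$ with $m>0$. We call such a $\lambda$ \emph{special} if $\lambda=dv/Q$, where $d$ is a positive integer, $v\in S^*$ and $\Delta(v)=\Delta_0$. If $v=(N_0,\ell_0,M_0)$, then $M_0>0$ and $dM_0\equiv1\bmod Q$. Every unit modulo $Q$ is its own inverse, so
\begin{equation}\label{cong}
d\equiv M_0\bmod Q,\qquad (d,Q)=1 .
\end{equation}

\begin{lemma}\label{koecher}
Both series have the following property. If $\Delta(\lambda)>0$ and $\lambda$ is not special, then $\mathsf a(\lambda)=0$. If $\lambda=dv/Q$ is special, then $\mathsf a(\lambda)$ depends only on $v$.
\end{lemma}
\begin{proof}
We begin with $\Lift(\Theta)$. All terms $q^n\zeta^\ell$ of $\eta^{-c}\Theta$ have $n=|\ell|^2/2$. Hence, if $\gamma(N',\ell')\ne0$ and $|\ell'|^2/2-N'/Q$ is positive, this number equals $-c/24$. So for $\Delta(\lambda)>0$ the divisor $d$ contributes to \eqref{fourier} only if $\Delta(\lambda)=d^2\Delta_0/Q^2$. Then $\lambda$ is special with $v=Q\lambda/d$. Conversely, for special $\lambda$ we get $\mathsf a(\lambda)=\varepsilon(d)\gamma(N_0M_0,\ell_0/Q)$. By \eqref{cong} this depends only on $v$.

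Now we consider $B$. Let $\mathsf n(Z)=\tau\omega-\frac Q2(\z,\z)$ and $Z=X+iY$. A pole of $B$ has an equation $j\,\mathsf n(Z)+v(Z)+j'=0$ with $j,j'\in\Z$ and $v\in S^*$. If $j\ne0$, it can be written as $\mathsf n(Z-X_0)=-\Delta_0/(6Qj^2)$ with real $X_0$. Then $X-X_0$ is orthogonal to $Y$, so $\mathsf n(X-X_0)\le0$ and $\mathsf n(Y)\le\Delta_0/(6Q)<1$. Thus over the convex part $\mathcal C=\{\mathsf n(Y)>1\}$ of the positive cone the only poles are $v(Z)\in\Z$, with $v\in S^*$ polar. They lie over the locally finite system of walls $v(Y)=0$.

For $Y\in\mathcal C$ outside the walls let
\[
\mathsf a_Y(\lambda)=\int_{(S\otimes\mathbb R)/S}B(X+iY)\,e(-\lambda(X+iY))\,dX ,
\]
where the torus has volume one. This is locally constant in $Y$. It equals $\mathsf a(\lambda)$ when $\operatorname{Im}\omega$ is large compared with the other coordinates, and there $\lambda(Y)>0$.

Let $Y$ cross a wall $v(Y)=0$ at a generic point. Since $v$ is primitive, $v(Z)$ is one of a system of integral coordinates. By the residue theorem in this coordinate and Proposition \ref{poles}, the jump of $\mathsf a_Y(\lambda)$ is a constant $\kappa_v$ times the integral of $e(-\lambda(Z))$ over a torus in $v(Z)=0$. This integral is $1$ if $\lambda\in\mathbb Qv$ and $0$ otherwise. In particular, $\mathsf a_Y(\lambda)$ is the same for all $Y$ with $\lambda(Y)<0$.

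We claim that this common value is $0$ if $\Delta(\lambda)>0$. In that case $\lambda(y)<0$ for some isotropic $y\in S$ on the boundary of the cone. Let $\sigma$ be a non-trivial Eichler transvection of $S$ fixing $y$, and let $Y_0\in\mathcal C$ lie outside the walls. Then $\sigma^jY_0=c_0j^2y+O(j)$ with $c_0>0$, and $|B(\sigma Z)|=|B(Z)|$. Hence
\[
|\mathsf a_{\sigma^jY_0}(\lambda)|\le\exp\bigl(2\pi\lambda(\sigma^jY_0)\bigr)\max_X|B(X+iY_0)|\longrightarrow0\qquad(j\to\infty),
\]
which proves the claim.

It follows that, for $\Delta(\lambda)>0$, the coefficient $\mathsf a(\lambda)$ vanishes unless $\lambda$ is a positive multiple of a polar vector $v$, and that it then depends only on $v$. Such a $\lambda$ is special, because $Q\lambda\in S^*$ and $v$ is primitive.
\end{proof}

\subsection{The identities for $Q=2,3,4,6$}
Suppose that $\Lift(\Theta)-B=\sum G_Ms^{M/Q}$ is not zero, and let $M$ be minimal with $G_M\ne0$. By the definition of $\psi$ we have $M\ge2Q+1$. The function $G_M$ is a weak Jacobi form of weight $1$ and index $L(M)$. The symmetry in $q$ and $s$ gives
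\begin{equation}\label{order}
G_M=O(q^{M/Q}).
\end{equation}

Let $q^n\zeta^\ell$ occur in $G_M$ with $|\ell|^2/(2M)>n$. By Lemma \ref{koecher}, $(n,\ell,M/Q)=dv/Q$ is special. If $d>Q$, the vector $(d-Q)v/Q$ would carry the same non-zero coefficient, contrary to the minimality of $M$. So $d<Q$. Now \eqref{cong} gives $M_0\ge d$, and hence $M=dM_0\ge d^2$. Therefore
\begin{equation}\label{bound}
\frac{|\ell|^2}{2M}-n=\frac{\Delta(dv/Q)}{6M}=\frac{-c}{24}\cdot\frac{d^2}M\le\frac{-c}{24}.
\end{equation}
Thus $\chi=\eta^{-c}G_M$ is a non-zero Jacobi form which is holomorphic at infinity. Its weight $1-c/2=(a+b)/2$ is singular, so the coefficients of its theta decomposition are constants. This means that all terms $q^n\zeta^\ell$ of $\chi$ have $n=|\ell|^2/(2M)$. Each of them comes from a term of $G_M$ with equality in \eqref{bound}.

Hence $M=d^2$. Since $M\ge2Q+1$ and $d<Q$ is prime to $Q$, only $(Q,d)=(4,3)$ and $(6,5)$ remain. In these cases every exponent $\ell$ of $\chi$ lies in $(\frac12+\Z)^3$ and satisfies $Q\ell\in d\Z^3$. So $\ell/d\in(\frac12+\Z)^3$, and $\chi$ changes sign when $1/d$ is added to a coordinate of $\z$. Applying $\tau\mapsto-1/\tau$, we obtain the elliptic transformation law for the shift of a coordinate by $\tau/d$. It shows that the set of exponents $\ell$ of $\chi$ is stable under $\mu_i\mapsto\mu_i\pm d$ and $\nu_j\mapsto\nu_j\pm3d$. Thus $\chi$ has a term with $|\mu_i|\le d/2$ and $|\nu_j|\le3d/2$. For this term
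\[
n=\frac{|\ell|^2}{2d^2}\le\frac{a+3b}8<1 .
\]
This contradicts \eqref{order} and proves \eqref{E}. \qed

\subsection{The identity for $Q=12$}
Here $\Theta=\eta\,\vt_{3/2}(z)$. By \cite[(4.4)]{GN}, the weak Jacobi form
\[
\phi_{0,18}=\frac{\vt(6z)\vt(4z)\vt(z)}{\vt(3z)\vt(2z)^2}=r^2-r+2-r^{-1}+r^{-2}+O(q)
\]
has the singular terms $r^2$, $-r$, $q^3r^{15}$, $2q^4r^{17}$, and no others up to equivalence. So its exponential lifting $B$ is holomorphic, has weight one, and begins with $\Theta s^{1/12}$.

Suppose that $\Lift(\Theta)\ne B$, and let $G_M$ be the first non-zero Fourier--Jacobi coefficient of the difference. Then $M\ge13$, and $G_M=O(q^{M/12})$ is a holomorphic Jacobi form of weight $1$ and index $3M/2$. For $N=1,2,3$ there are $J_N=1,3,8$ points $x\tau+y$ of order $N$, and $I_N=1,1,2$ of them have $x=0$. Let $m_N$ be the common order of vanishing of $G_M$ at these $J_N$ points. For each of them take the coefficient of $z^{m_N}$ in
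\[
e\bigl(\tfrac{3M}2(x^2\tau+2xz)\bigr)\,G_M(\tau,z+x\tau+y).
\]
It is bounded at infinity, and it is $O(q^{M/12})$ if $x=0$. The product of these $J_N$ coefficients is a non-zero modular form of weight $J_N(1+m_N)$ for $SL_2(\Z)$, with a character. The valence formula gives $J_N(1+m_N)\ge I_NM$. Since $G_M$ has $3M$ zeros in $z$ modulo $\Z\tau+\Z$,
\[
3M\ge\sum_{N=1}^3J_Nm_N\ge4M-12 .
\]
This contradicts $M\ge13$. Hence $\Lift(\Theta)=B$, which is \eqref{E}. \qed

\section{Maximality of the identities}

In this section we finish the proof of Theorem \ref{main} and sharpen it for the quadratic character. Comparing the third Fourier--Jacobi coefficients, we see that \eqref{E} implies the vanishing of
\[
\delta(\phi)=\frac{\phi_{2Q+1}}\phi-\frac{\psi^2}2+\psi|V_2 .
\]

\subsection{The forms $\Theta=\Theta_{Q,0,b_Q+1}$}
Let $Q=1$ or $3$, so that $\Theta=\eta^{24/Q-1}\vt_{3/2}(w)$. This form vanishes at $w=1/2$, but $\Theta_{Q+1}$ does not. Indeed, by \eqref{fourier} the coefficient of $q^{1+1/Q}$ in $\Theta_{Q+1}(\tau,1/2)$ is $-2^{12}$ for $Q=1$, and $8\cdot16+64\cdot2$ for $Q=3$. Thus $\psi^2$ has a double pole along $w=1/2$. The other two terms of $\delta(\Theta)$ have at most simple poles. So \eqref{E} fails.

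Let $Q$ be even. Then $c\ge0$, and $\Theta$ is a product of theta-series. The coefficients of \eqref{fourier} grow polynomially and vanish for $\Delta(\lambda)>0$, so $\Lift(\Theta)$ is holomorphic on the whole tube domain. We show that $B$ has a pole.

For a weak Jacobi form $\phi$ and a real vector $y$, let $\ord(\phi,y)$ be the minimum of $n+\ell\cdot y+\frac12(y,y)$ over the terms of $\phi$, where $(y,y)$ is taken in the index lattice of $\phi$. This function is additive in $\phi$, and it is non-negative if $\phi$ is holomorphic at infinity (see \cite{GSZ}). We have
\[
\ord(\vt_{3/2},y)=\tfrac1{24}\min_{(n,6)=1}(n+6y)^2\le\tfrac16 .
\]
Since $\Theta\psi=-\Theta_{Q+1}$ is holomorphic at infinity, $\ord(\psi,y)\ge-c/24-b/6$ for all $y$. This means that
\[
f(v)=0\qquad\text{if}\qquad\Delta(v)>\Delta_{\max}=Q(c+4b)/4 .
\]

By Lemma \ref{ff}, $f''$ contributes no singular coefficients when $c\ge0$. Consider the following vectors $v=(n,\ell,1)$.
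\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|l}
Q&b&n&\ell&\Delta(v)&\Delta_{\max}&f'(n,\ell)\text{ is the coefficient of}\\ \hline
2&2&1&(3,3)&6&9&x^4\text{ in }E^{10}C_3^2\\
4&2&1&(1,5)&2&12&x^6\text{ in }E^4C_1C_5\\
6&3&6&(8,9,9)&10&39/2&x^{43}\text{ in }EC_8C_9^2\\
12&2&4&(2,17)&5&24&x^{53}\text{ in }C_2C_{17}
\end{array}
\]
They are primitive, and \eqref{AC} gives $f(v)=-1$ in each case. The only proper multiples with $\Delta\le\Delta_{\max}$ are $2v$ for $Q=4$ and $Q=12$. Their coefficients are $f(0,(2,2))$ and $f(0,(4,2))$, which vanish by Lemma \ref{psi}. By \eqref{div}, $B$ has a pole along $v^\perp$, so \eqref{E} fails. Theorem \ref{main} is proved. \qed

\begin{remark}
Let $b>b_Q$. Then some coefficient in $q$ and $s$ of the difference of the two sides of \eqref{E} is a non-zero Laurent polynomial divided by a product of functions $P(d\z)$. It can vanish on the line $\z=(\alpha_1,\dots,\beta_b)z$ only if two exponents of the numerator become equal there. Hence the parameters for which \eqref{phi} satisfies \eqref{E} lie on finitely many hyperplanes.
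\end{remark}

\subsection{Theta quotients with the quadratic character}
For $Q=2$ we can use the identity in six variables to compute $\delta(\phi)$ in the next cases.

\begin{theorem}\label{one}
Let $Q=2$, and let $\alpha_i,\beta,\beta_1,\beta_2$ be positive integers.

\textup{1.} The theta quotient $\eta^{15-3n}\vt(\alpha_1z)\cdots\vt(\alpha_nz)/\vt(\beta z)$ of weight $7-n>0$ satisfies \eqref{E} if and only if some $\alpha_i$ equals $\beta$ or $2\beta$.

\textup{2.} The form \eqref{phi} with $b=2$ satisfies \eqref{E} if and only if some $\alpha_i$ equals $\beta_1$ or $\beta_2$.
\end{theorem}
\begin{proof}
The conditions are sufficient by Theorem \ref{main} and the relation $\vt(z)\vt_{3/2}(z)=\eta\,\vt(2z)$. We write $\vt(z\pm w)$ for $\vt(z+w)\vt(z-w)$.

Let $\Phi=\eta^{-3}\vt(z_1)\cdots\vt(z_6)/\vt(w)$. As a function of $z_i$, $\delta(\Phi)$ is entire and even, and it has the same quasi-periodicity as $\vt(z_i)^4$. For $z_i=w$ and $z_i=2w$ the form $\Phi$ becomes $\Theta_{2,5,0}$ and $\Theta_{2,5,1}$, so $\delta(\Phi)$ vanishes there. Consequently
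\begin{equation}\label{d1}
\delta(\Phi)=\kappa(\tau,w)\prod_{i=1}^6\vt(z_i\pm w)\,\vt(z_i\pm2w)
\end{equation}
with a meromorphic function $\kappa$. The quotient $\Phi_5/\Phi$ has a pole along $w=1/5$, which comes from the summand $\Phi(5\tau,5\z)$ alone. The other terms of $\delta(\Phi)$ have poles only where $6w\in\Z\tau+\Z$. So $\kappa\not\equiv0$. Now put $w=\beta z$, $z_i=\alpha_iz$ for $i\le n$, and $z_i=0$ for $i>n$. As in Lemma \ref{spec}, this turns \eqref{d1} into $\delta$ of the given theta quotient. It vanishes identically only if some $\alpha_i\in\{\beta,2\beta\}$. This proves 1.

In the same way, $\delta(\Theta_{2,5,2})$ is the product of $\prod_i\vt(z_i\pm w_1)\vt(z_i\pm w_2)$ and a holomorphic function of $\tau,w_1,w_2$. In each $w_j$ the latter is even, has index $6-5=1$, and vanishes at $w_j=0$ by Theorem \ref{main}. Therefore
\[
\delta(\Theta_{2,5,2})=\kappa_0(\tau)\,\vt(w_1)^2\vt(w_2)^2\prod_{i=1}^5\vt(z_i\pm w_1)\,\vt(z_i\pm w_2).
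\]
For $(w_1,w_2)=(w,2w)$ the form $\Theta_{2,5,2}$ becomes $\Phi$ with $z_6=4w$. So $\kappa_0\not\equiv0$ by \eqref{d1}. Specializing as before, we obtain 2.
\end{proof}

\section{Some applications}

In this section we write out some of the holomorphic modular forms given by Theorem \ref{main}.

\begin{example}\emph{Paramodular cusp forms.}
If $c>0$, then \eqref{phi} is a Jacobi cusp form, and its lifting is a cusp form by \cite[Theorem 1.12]{GN}. For all positive integral parameters, the following Jacobi forms therefore lift to cusp forms for $\Gamma_t$ which are Borcherds products.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|l}
Q&\phi&\text{weight}&t\\ \hline
2&\eta^{11-3a}\vt(\alpha_1z)\cdots\vt(\alpha_az)\,\vt_{3/2}(\beta z),\quad a\le3&6-a&\sum\alpha_i^2+3\beta^2\\
3&\eta^2\vt(\alpha_1z)\vt(\alpha_2z),\quad\alpha_1\equiv\alpha_2\bmod2&2&3(\alpha_1^2+\alpha_2^2)/2\\
4&\eta^2\vt(\alpha z)\vt_{3/2}(\beta z)&2&2(\alpha^2+3\beta^2)\\
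6&\eta^2\vt_{3/2}(\beta_1z)\vt_{3/2}(\beta_2z)&2&9(\beta_1^2+\beta_2^2)
\end{array}
\]
For instance, the lifting of $\eta^9\vt(2z)^2/\vt(z)$ is a Borcherds product of weight $5$ for $\Gamma_7$. By Theorem \ref{one}, the lifting of $\eta^9\vt(3z)^2/\vt(z)$ is not a Borcherds product.
\end{example}

\begin{example}\emph{Reflective forms above $D_6$.}
Let $a\le3$. The form $\psi$ of $\Theta_{2,a,1}$ is obtained from that of $\Theta_{2,5,1}$ by putting $z_i=0$ for $i>a$. This lowers $\Delta$ by $3\sum_{i>a}\mu_i^2$. By Lemma \ref{sing}, a non-zero coefficient remains singular only if all these $\mu_i$ vanish. Hence
\[
\Lift\bigl(\eta^{11-3a}\vt(z_1)\cdots\vt(z_a)\vt_{3/2}(w)\bigr)
\]
is a holomorphic form of weight $6-a$ for the lattice $2U\oplus\langle2\rangle^a\oplus\langle6\rangle$ with simple zeros. They are orthogonal to dual vectors of square $1/2$ and order $2$, or of square $2/3$ and order $3$. The reflections in these vectors preserve the lattice. We thus get reflective modular forms in dimensions $4$, $5$ and $6$, with the Fourier expansion \eqref{fourier} and the product expansion \eqref{prod}. For $a=0$ we recover the form $D_6$ of \cite{GN}.
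\end{example}

\end{document}
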